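\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of Thom's theorem]{A short proof of Thom's theorem on the metric approximation of Higman's group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, with better constants, of Thom's theorem that approximate solutions of Higman's relations in a finite group with a commutator-contractive invariant length function are close to the identity.
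\end{abstract}

\maketitle

\section{Introduction}

Questions of Connes \cite{connes} and Gromov \cite{gromov} have led to the study of groups whose multiplication can be imitated, up to a small error, in finite or compact groups with a bi-invariant metric. Groups which are not sofic or not hyperlinear were found only in 2026; see \cite{ffss} for references. An early obstruction, for a more restricted class of metrics, is due to Thom \cite{thom}. The purpose of this note is to show that his result can be proved in a few lines.

We keep the conventions of \cite{thom}. In particular, $[g,h]=ghg^{-1}h^{-1}$.

\begin{definition}
An \emph{invariant length function} on a group $G$ is a map $\ell\colon G\to[0,1]$ which vanishes exactly at $e$, is constant on conjugacy classes, and satisfies $\ell(g^{-1})=\ell(g)$ and $\ell(gh)\leq\ell(g)+\ell(h)$. The associated metric is $d(g,h)=\ell(gh^{-1})$. We call $\ell$ \emph{commutator-contractive} if
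$$\ell([g,h])\leq 4\,\ell(g)\,\ell(h),\quad\forall g,h\in G,$$
and write $\cF_{\rm c}$ for the class of finite groups equipped with such a length function.
\end{definition}

The model case is a finite group of unitary matrices with $\ell(g)=\frac12\|1-g\|$.

\begin{definition}\label{def:approx}
A group $\Gamma$ has the \emph{$\cF_{\rm c}$-approximation property} if one can choose numbers $\delta_g>0$, for $g\in\Gamma\setminus\{e\}$, as follows. Every finite set $F\subset\Gamma$ and every $\varepsilon>0$ admit a group $C\in\cF_{\rm c}$ and a map $\varphi\colon\Gamma\to C$ with $\varphi(e)=e$ such that
\begin{enumerate}
\item $d(\varphi(gh),\varphi(g)\varphi(h))<\varepsilon$ for $g,h\in F$,
\item $\ell(\varphi(g))\geq\delta_g$ for $g\in F\setminus\{e\}$.
\end{enumerate}
\end{definition}

Given groups $C_n\in\cF_{\rm c}$ and a non-principal ultrafilter $\omega$ on $\N$, the \emph{metric ultraproduct} $\prod_\omega C_n$ is the quotient of $\prod_n C_n$ by the normal subgroup of sequences whose lengths tend to $0$ along $\omega$. A countable group with the $\cF_{\rm c}$-approximation property embeds into such an ultraproduct. Indeed, choose maps $\varphi_n$ for an increasing exhaustion by finite sets $F_n$ and for $\varepsilon=1/n$. Then $g\mapsto(\varphi_n(g))_n$ induces a homomorphism by (1), which is injective by (2).

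\vspace{0.2cm}

Thom's main theorem \cite[Theorem 3.2]{thom} concerns generators $a_i$, $i\in\Z/4\Z$, of a group $G\in\cF_{\rm c}$ which satisfy Higman's relations up to an error $0<\varepsilon<1/64$, in the sense that $d(a_i,[a_{i+1},a_i])\leq\varepsilon$. It asserts that $\ell(a_i)<4\varepsilon$ for all $i$. It follows that Higman's group does not have the $\cF_{\rm c}$-approximation property. We will prove that $\ell(a_i)\leq2\varepsilon$ whenever $\varepsilon\leq1/16$.

The proof in \cite{thom} begins with a dichotomy: the $a_i$ are either all shorter than $4\varepsilon$ or all of length at least $7/32$. A compactness argument then provides an extremal counterexample. This is divided by the abelian subgroup generated by its shortest non-trivial elements, and the quotient is given the induced length function. A Lipschitz estimate for commutators yields $\ell(a_i)\leq9\varepsilon$, and the dichotomy recovers the bound $4\varepsilon$. Capraro and Lupini give an account of the result, with threshold $1/176$, in \cite[Section II.9]{cl}.

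A second proof can be assembled from work on approximation by nilpotent groups, due to Howie \cite{howie}, Glebsky \cite{glebsky} and Nikolov--Schneider--Thom \cite[Section 3]{nst}. Higman's theorem and the Zassenhaus lemma \cite[Proposition 2.6]{thom} show that $G$ is nilpotent. A result on commutator width \cite[Proposition 1.2.5]{segal} then expresses each element of $[G,G]$ as a product of four commutators with the error terms. This again gives $9\varepsilon$, which has to be improved in a further step.

Our proof shares with Thom's the idea of an extremal counterexample and of factoring out shortest elements. That a shortest element commutes with all short elements is the classical observation behind the Bieberbach--Frobenius proof of Jordan's theorem (see \cite{breuillard} for the history), and lifting through one central layer at a time is the usual method in nilpotent groups. The simplification comes from invoking Higman's theorem at the outset, so that the layer to be removed is central and not just abelian. Central factors disappear from a commutator, and what remains is a commutator of two short elements. Its length is \emph{quadratic} in $\varepsilon$, so the bound $2\varepsilon$ reproduces itself. No dichotomy, quotient metric, Lipschitz estimate, compactness argument or bound on commutator width is needed, and the proof of the theorem relies on no outside result.

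\section{Two facts about finite groups}

The first lemma is Higman's \cite{higman}, and we recall his argument. It is also the case $\varepsilon=0$ of the theorem, so every proof has to contain it.

\begin{lemma}[Higman]\label{lem:higman}
If elements $a_i$, $i\in\Z/4\Z$, of a finite group satisfy $a_i=[a_{i+1},a_i]$ for all $i$, then they are all trivial.
\end{lemma}
\begin{proof}
Let $n_i$ be the order of $a_i$. The relation reads $a_{i+1}a_ia_{i+1}^{-1}=a_i^2$, and conjugating $n_{i+1}$ times shows that $n_i$ divides $2^{n_{i+1}}-1$. Suppose that $n_0n_1n_2n_3>1$ and let $p$ be its least prime factor, say $p\mid n_i$. Then $2^{n_{i+1}}\equiv1\pmod p$, so the order of $2$ modulo $p$ is a divisor of $n_{i+1}$ strictly between $1$ and $p$. This contradicts the choice of $p$.
\end{proof}

The second lemma is the shortest element argument mentioned above.

\begin{lemma}\label{lem:centre}
Let $G\in\cF_{\rm c}$ be generated by elements of length less than $1/4$, and let $N\neq G$ be a normal subgroup. Then $G/N$ has non-trivial centre.
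\end{lemma}
\begin{proof}
Let $z$ be a shortest element of $G\setminus N$. If $\ell(g)<1/4$, then $\ell([z,g])\leq4\ell(z)\ell(g)<\ell(z)$, and hence $[z,g]\in N$. Thus $zN$ commutes with a generating set of $G/N$.
\end{proof}

\section{The main result}

Higman's group is
$$H=\langle x_0,x_1,x_2,x_3\mid x_i=[x_{i+1},x_i],\ i\in\Z/4\Z\rangle.$$
It is infinite by \cite{higman}. The following theorem contains \cite[Theorem 3.2]{thom}.

\begin{theorem}\label{thm:main}
Let $G\in\cF_{\rm c}$ and $0\leq\varepsilon\leq1/16$. If $a_0,a_1,a_2,a_3\in G$ satisfy
$$d(a_i,[a_{i+1},a_i])\leq\varepsilon,\quad\forall i\in\Z/4\Z,$$
then $\ell(a_i)\leq2\varepsilon$ for all $i\in\Z/4\Z$.
\end{theorem}
\begin{proof}
We may assume that the $a_i$ generate $G$. Write $a_i=r_i[a_{i+1},a_i]$, so that $\ell(r_i)\leq\varepsilon$, and put $B=\{g\in G\mid\ell(g)\leq2\varepsilon\}$. The subgroup $\langle B\rangle$ is normal and contains the $r_i$. Hence $G/\langle B\rangle$ is trivial by Lemma \ref{lem:higman}, that is, $B$ generates $G$.

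Suppose that some $a_i$ lies outside $B$. Let $N$ be maximal among the normal subgroups for which some $a_i$ lies outside $BN$. Then $N\neq G$, so by Lemma \ref{lem:centre} the preimage $Z\subset G$ of the centre of $G/N$ is a normal subgroup strictly larger than $N$. By maximality, for every $i$ there is $b_i\in B$ with $a_i\in b_iZ$. Central factors do not affect a commutator, so
$$a_i=r_i[a_{i+1},a_i]\in r_i[b_{i+1},b_i]\,N.$$
However,
$$\ell(r_i[b_{i+1},b_i])\leq\varepsilon+4(2\varepsilon)^2\leq2\varepsilon.$$
Thus every $a_i$ lies in $BN$, contrary to the choice of $N$.
\end{proof}

We recover \cite[Corollary 3.3 and Remark 3.4]{thom} in the usual way.

\begin{corollary}\label{cor:higman}
Every homomorphism from $H$ to a metric ultraproduct of groups in $\cF_{\rm c}$ is trivial. In particular, neither $H$ nor any non-trivial quotient of $H$ has the $\cF_{\rm c}$-approximation property.
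\end{corollary}
\begin{proof}
Represent the image of $x_i$ in $\prod_\omega C_n$ by a sequence $(a_{i,n})_n$. The numbers
$$\varepsilon_n=\max_i d(a_{i,n},[a_{i+1,n},a_{i,n}])$$
tend to $0$ along $\omega$. By Theorem \ref{thm:main}, we have $\ell(a_{i,n})\leq2\varepsilon_n$ whenever $\varepsilon_n\leq1/16$, so the image of $x_i$ is trivial. The second assertion follows from the embedding described after Definition \ref{def:approx}.
\end{proof}

\begin{remark}
The proof of Theorem \ref{thm:main} works with $2\varepsilon$ replaced by any $t<1/4$ such that $\varepsilon+4t^2\leq t$. The least such number is
$$t=\frac{1-\sqrt{1-16\varepsilon}}{8}=\varepsilon+O(\varepsilon^2).$$
This bound is optimal to first order: take all $a_i$ equal to the generator of $\Z/2\Z$, and give this element length $\varepsilon$.
\end{remark}

\end{document}

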